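# A short proof of adaptive posterior contraction for Dirichlet mixtures of normals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Shen, Tokdar and Ghosal that Dirichlet location mixtures of normals adapt to Hölder smoothness on $\mathbb R^d$. The proof uses no moment matching, Kullback–Leibler neighbourhoods, Dirichlet small-ball estimates or general contraction theorem. It removes two tail conditions on the prior and improves the logarithmic factor. The original proof uses a lower bound on the base measure that is missing from its hypotheses. We need only a weaker bound, and we show that the statement is false if no such bound is imposed.

## 1. Setting and results

Let $\phi_\Sigma$ be the $N(0,\Sigma)$ density on $\mathbb R^d$. The prior $\Pi$ is the law of
$$p(x)=\int\phi_\Sigma(x-z)\,F(dz),$$
where $F$ is a Dirichlet process with finite base measure $\alpha$, and $\Sigma\sim G$ independently. Put $A=\alpha(\mathbb R^d)$ and $\bar\alpha=\alpha/A$. Let $X,X_1,X_2,\dots$ be independent with density $f$, and let $\Pi_n$ be the posterior given $X_1,\dots,X_n$. Write $d_H(p,f)=\|\sqrt p-\sqrt f\|_2$ and $\ell=\log n$. The letters $c,C$ denote positive constants that do not depend on $n$ and may change from line to line.

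Fix $\beta>0$, and let $m$ be the largest integer strictly below $\beta$. The conditions on $f$ are those of [1].

* **(F1)** $f\in C^m(\mathbb R^d)$, and for some function $L\ge0$ and some $\tau_0\ge0$,
$$|D^kf(x+y)-D^kf(x)|\le L(x)e^{\tau_0|y|^2}|y|^{\beta-m}\qquad(|k|=m;\ x,y\in\mathbb R^d).$$
* **(F2)** $\mathbb E\,W(X)^{2\beta+\epsilon_0}<\infty$ for some $\epsilon_0>0$, where on $S=\{f>0\}$
$$W=1+(L/f)^{1/\beta}+\sum_{1\le|k|\le m}(|D^kf|/f)^{1/|k|}.$$
* **(F3)** $f(x)\le Ce^{-b|x|^\tau}$ for some $b,\tau>0$.

Since $f$ is continuous, it makes no difference whether (F3) is required for all $x$ or only for large $|x|$. On $G$ we assume, for some $a,\kappa>0$:

* **(G1)** $G(\|\Sigma^{-1}\|>x)\le Ce^{-cx^a}$ for large $x$.
* **(G2)** $G\{xI\preceq\Sigma^{-1}\preceq x(1+t)I\}\ge c\,t^C\exp(-Cx^{\kappa/2})$ for $x\ge1$ and $0<t<1$.

### Previous results

Ghosal and van der Vaart [2] treated twice differentiable densities on the line. Rousseau [3] obtained adaptive rates for beta mixtures, and Kruijer, Rousseau and van der Vaart [4] did so for finite normal mixtures on the line.

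The main theorem of Shen, Tokdar and Ghosal [1, Theorem 1] is as follows. Put $d^*=\max(d,\kappa)$ and
$$\varepsilon_n=n^{-\beta/(2\beta+d^*)}\ell^{\,t},\qquad t>t_0=\frac{d^*(1+1/\tau+1/\beta)+1}{2+d^*/\beta}.$$
Then, in the Hellinger or the $L_1$ distance and for every $M>0$,
$$\Pi_n\{\operatorname{dist}(p,f)>M\varepsilon_n\}\to0\quad\text{almost surely}.\tag{1}$$
Its stated hypotheses are (F1)–(F3), (G1), a stronger form of (G2), a polynomial tail bound for $\|\Sigma\|$, and a positive density and a stretched-exponential tail bound for $\bar\alpha$.

The textbook version is [5, Theorem 9.9]. Norets and Pati [6] adapt the argument to conditional densities and repair a nonnegativity step in it. All proofs that I know of follow the route of [1].

**A missing hypothesis.** The proof of [1, Theorem 4] uses the inequality $\alpha(U_j)\ge a_1(\operatorname{diam}U_j)^d$. Here the $U_j$ are balls of polynomially small radius, whose centres are known only to lie within $O(\ell^{1/\tau})$ of the origin. Positivity of the density of $\alpha$ does not imply this, nor any polynomial lower bound on $\alpha(U_j)$. An explicit lower bound on the location prior is imposed in [6].

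To keep track of the base measure, let $U_z$ be the ball of radius $n^{-4}$ about $z$, and define
$$R=(6\ell/b)^{1/\tau},\qquad \Lambda_n=\ell+\sup_{|z|\le R+1}\log\frac1{\bar\alpha(U_z)}.$$
The polynomial lower bound on which [1] relies corresponds to $\Lambda_n=O(\ell)$. If $\alpha$ has density at least $ce^{-C|z|^\gamma}$, then $\Lambda_n=O(\ell^{\max(1,\gamma/\tau)})$.

### Results

**Theorem 1.** *Assume (F1)–(F3), (G1), (G2), and $\Lambda_n=O(n^\theta)$ for some $\theta<1$. Put*
$$\delta_n=\max\left\{\Big(\frac{\Lambda_n\,\ell^{\,d/2+d/\tau}}{n}\Big)^{\beta/(2\beta+d)},\ n^{-\beta/(2\beta+\kappa)}\right\}.$$
*There is a constant $M$ such that, almost surely, for all large $n$,*
$$\Pi_n\{d_H(p,f)>M\delta_n\}\le2e^{-n\delta_n^2}.$$

**Corollary 2 (the Shen–Tokdar–Ghosal theorem).** *Assume (F1)–(F3), (G1) and (G2). If $\Lambda_n=O(\ell)$, or merely $\Lambda_n=O(\ell^{1+d/2+d/\beta})$, then (1) holds for every $t>t_0$ and $M>0$. If $\kappa>d$, it suffices that $\Lambda_n$ be bounded by some power of $\ell$.*

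*Proof.* If $\kappa\le d$, then $\delta_n=O(n^{-\beta/(2\beta+d)}\ell^{t_0})$. If $\kappa>d$, then $\delta_n=n^{-\beta/(2\beta+\kappa)}$ for large $n$. In both cases $\delta_n=o(\varepsilon_n)$. Finally, $\|p-f\|_1\le2d_H(p,f)$. ∎

When $\Lambda_n=O(\ell)$, Theorem 1 is strictly sharper than (1). For $\kappa\le d$ the numerator of $t_0$ drops by $d/2+d/\beta$, and for $\kappa>d$ the logarithm disappears. The tail bounds on $\bar\alpha$ and $\|\Sigma\|$ are not needed.

The condition on $\Lambda_n$ cannot be omitted. Section 5 gives an example that satisfies every printed hypothesis of [1] and violates (1).

### What is simpler

The main contribution is the proof in Sections 2–4. We work on a ball that contains all the data and use one-sided pointwise inequalities there.

| In [1] | Here |
|---|---|
| Recursively defined differential operator and induction on smoothness | One geometric series |
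| Truncation, moment matching and separation of atoms | Explicit weights on a lattice |
| Partition of $\mathbb R^d$, perturbation lemma and Dirichlet small-ball lemma | The Dirichlet moment formula |
| Passage from Hellinger distance to two Kullback–Leibler moments | One scalar inequality |
| Nets for locations, weights, eigenvalues and rotations | Rounding the parameters of one Gaussian term |
| General contraction theorem and existence of tests | Markov's inequality |

The only facts quoted in the proof are Poisson summation for a Gaussian, the moments of the Dirichlet distribution, and the stick-breaking representation [7].

Several ingredients have precedents. Iterated bias correction is used in [3, 4]. Naulet and Rousseau [8] use a lattice of the same mesh for signed mixtures in regression. Lemma 6 adapts the Krichevsky–Trofimov coding bound [9]. Small powers of likelihood ratios are used for almost sure bounds in [10], and upper brackets in [11]. Truncation of the stick-breaking series is taken from [1].

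## 2. Notation

Throughout, $n$ is large. Write
$$\delta=\delta_n,\qquad\sigma=\delta^{1/\beta},\qquad T=n\delta^2,\qquad B=\{x:|x|\le R\}.$$
The definition of $\delta_n$ gives
$$n^{-1}\le\sigma\le n^{-c},\qquad n^c\le T=o(n),\qquad\sigma^{-\kappa}\le T,\qquad\sigma^{-d}\ell^{d/2+d/\tau}\Lambda_n\le T.\tag{2}$$

"Eventually" means almost surely for all large $n$. By the Borel–Cantelli lemma, events that fail with probability at most $e^{-T}$ hold eventually.

By (F3), $\mathbb P(X\notin B)\le Ce^{-bR^\tau/2}=Cn^{-3}$. So eventually $X_1,\dots,X_n\in B$. For any function $v\ge0$ and real $t$, Markov's inequality gives
$$\mathbb P\Big\{X_1,\dots,X_n\in B,\ \prod_{i=1}^nv(X_i)>e^t\Big\}\le e^{-t}\Big(\int_{B\cap S}vf\Big)^n.\tag{3}$$

## 3. The denominator of the posterior

Let $\varphi=\phi_{\sigma^2I}$, and let $K$ be convolution with $\varphi*\varphi=\phi_{2\sigma^2I}$.

**Lemma 3.** *There are a function $g\ge0$ with $\int g\le1+C\delta^2$ and a function $u$ on $S$ such that*
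$$Kg\ge(1+u)f\quad\text{and}\quad|u|\le C(\sigma W)^\beta\quad\text{on }S,\qquad|\mathbb Eu(X)|\le C\delta^2.$$

*Proof.* Put
$$g_0=\sum_{j=0}^m(I-K)^jf,\qquad\text{so that}\qquad Kg_0=f-(I-K)^{m+1}f.$$
Take $g=g_0^+$ and $u=Kg_0/f-1$. Then $Kg\ge Kg_0=(1+u)f$ on $S$.

Both $g_0$ and $Kg_0$ are linear combinations, with fixed coefficients summing to one, of the densities
$$K^jf(x)=\mathbb Ef(x+\sigma\sqrt{2j}\,Z),\qquad0\le j\le m+1,$$
where $Z$ is standard normal and independent of $X$. In particular, both have integral one.

Let $P_x$ be the Taylor polynomial of $f$ at $x$ of degree $m$. By (F1),
$$|(f-P_x)(x+y)|\le CL(x)e^{\tau_0|y|^2}|y|^\beta.\tag{4}$$
The operator $I-K$ kills constants and lowers the degree of every other polynomial, so $(I-K)^{m+1}P_x=0$. Hence
$$|Kg_0-f|(x)=|(I-K)^{m+1}(f-P_x)|(x)\le CL(x)\sigma^\beta,$$
which gives the bound on $|u|$.

Put $\omega(t)=t^{\min(1,\beta)}+t^\beta$. By (4) and the definition of $W$,
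$$\left|\frac{f(x+y)}{f(x)}-1\right|\le Ce^{\tau_0|y|^2}\omega(W(x)|y|)\qquad(x\in S).\tag{5}$$
Averaging over $y=\sigma\sqrt{2j}\,Z$ gives $|g_0/f-1|\le C\omega(\sigma W)$ on $S$. Thus $g_0<0$ forces $\sigma W\ge c$, and so $g_0^-\le C(\sigma W)^{2\beta}f$ on $S$. By (F2), $\int_Sg_0^-\le C\delta^2$.

It remains to account for $S^c$. If $x\in S$ and $f(x+y)=0$, then $W(x)|y|\ge c$. This follows from (5) if $|y|\le1$, and from $W\ge1$ otherwise. Therefore
$$\int_{S^c}K^jf=\mathbb P\{f(X+\sigma\sqrt{2j}\,Z)=0\}\le C\,\mathbb E\big[(\sigma W(X)|Z|)^{2\beta}\big]\le C\delta^2.$$
It follows that $\int g=1+\int g_0^-\le1+C\delta^2$ and $|\mathbb Eu(X)|=|\int_{S^c}Kg_0|\le C\delta^2$. ∎

Next we replace $Kg$ by a finite mixture on a lattice of mesh $h=\sigma/\sqrt\ell$. Let
$$\Gamma=\{z\in h\mathbb Z^d:|z|\le R+1\},\qquad N=\#\Gamma\le C\sigma^{-d}\ell^{d/2+d/\tau}.$$
By (2), $N\Lambda_n\le CT$ and $N\le n$.

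**Lemma 4.** *There are weights $w_z>0$, $z\in\Gamma$, with total $|w|\le1+C\delta^2$, such that*
$$q:=\sum_{z\in\Gamma}w_z\varphi(\cdot-z)\ \ge\ Kg+n^{-2}\qquad\text{on }B.$$

*Proof.* For $v\ge\sigma^2/2$ and any $y$, Poisson summation gives
$$h^d\sum_{z\in h\mathbb Z^d}\phi_{vI}(z-y)=\sum_{k\in\mathbb Z^d}e^{-2\pi^2v|k|^2/h^2}e^{2\pi ik\cdot y/h}\in[e^{-1/n},e^{1/n}],\tag{6}$$
because the terms with $k\ne0$ contribute $O(n^{-\pi^2})$.

For $z\in h\mathbb Z^d$ put $w_z^0=e^{1/n}h^d(\varphi*g)(z)$. By (6), $\sum_z w_z^0\le e^{2/n}\int g$. Now use the identity
$$\varphi(x-z)\varphi(z-y)=\phi_{2\sigma^2I}(x-y)\,\phi_{\sigma^2I/2}\big(z-\tfrac{x+y}2\big).$$
Summing over $z$ with (6) and integrating against $g(y)\,dy$, we get
$$\sum_{z\in h\mathbb Z^d}w_z^0\,\varphi(x-z)\ge Kg(x).$$
For $x\in B$, the terms with $z\notin\Gamma$ contribute at most $C\sigma^{-d}e^{-1/(2\sigma^2)}\le n^{-2}$.

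Set $w_z=w_z^0+n^{-2}$ for $z\in\Gamma$. This adds at least $2n^{-2}$ to the sum, because the lattice point $z$ nearest to $x$ lies in $\Gamma$ and has $\varphi(x-z)\ge c\sigma^{-d}\ge2$. Finally, $|w|\le e^{2/n}\int g+1/n\le1+C\delta^2$. ∎

**Lemma 5.** *Eventually $\prod_{i\le n}(q/f)(X_i)\ge e^{-CT}$.*

*Proof.* By (2) we can fix $s\in(0,1)$ with $n^{2s}\sigma^{\epsilon_0}\le1$. We claim that on $S$,
$$\mathbf 1_B\,(f/q)^s\le1-su+8u^2+Cn^{2s}|u|^{2+\epsilon_0/\beta}.$$
The quadratic $1-su+8u^2$ is always positive, which settles points outside $B$. At points of $B$ with $|u|\le1/2$, we have $(f/q)^s\le(1+u)^{-s}\le1-su+8u^2$. At points of $B$ with $|u|>1/2$, use $f/q\le Cn^2$.

Taking expectations and using Lemma 3 and (F2),
$$\int_{B\cap S}(f/q)^sf\le1+C\delta^2+Cn^{2s}\sigma^{2\beta+\epsilon_0}\le1+C'\delta^2.$$
Apply (3) with $v=(f/q)^s$ and $t=(C'+1)T$. ∎

The next inequality is deterministic. It replaces the usual estimate of the prior mass of a neighbourhood of $f$.

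**Lemma 6.** *For all $x_1,\dots,x_n\in B$,*
$$\int\prod_{i=1}^np(x_i)\,d\Pi\ge e^{-CT}\prod_{i=1}^nq(x_i).$$

*Proof.* Let $\mathcal S=\{\sigma^{-2}I\preceq\Sigma^{-1}\preceq(1+n^{-4})\sigma^{-2}I\}$. By (G2) and (2), $G(\mathcal S)\ge e^{-CT}$. For $\Sigma\in\mathcal S$, $x\in B$, $z\in\Gamma$ and $y\in U_z$,
$$\frac{\phi_\Sigma(x-y)}{\varphi(x-z)}\ge\exp\frac{|x-z|^2-(1+n^{-4})|x-y|^2}{2\sigma^2}\ge e^{-CR^2n^{-4}\sigma^{-2}}\ge e^{-1/n}.$$
The balls $U_z$, $z\in\Gamma$, are disjoint. Hence $p(x)\ge e^{-1/n}\sum_{z\in\Gamma}F(U_z)\varphi(x-z)$ whenever $\Sigma\in\mathcal S$ and $x\in B$. Multiplying out,
$$\int\prod_ip(x_i)\,d\Pi\ge e^{-1}G(\mathcal S)\sum_{z_1,\dots,z_n\in\Gamma}\mathbb E\Big[\prod_iF(U_{z_i})\Big]\prod_i\varphi(x_i-z_i).\tag{7}$$

Fix $z_1,\dots,z_n$, and let $n_z$ be the number of $i$ with $z_i=z$. With $(t)_k=t(t+1)\cdots(t+k-1)$, the Dirichlet moment formula is
$$\mathbb E\prod_zF(U_z)^{n_z}=\frac{\prod_z(\alpha(U_z))_{n_z}}{(A)_n}.\tag{8}$$
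For $1\le k\le n$ we have $(t)_k\ge t\,(k-1)!\ge(t/n)\,k!$. So each factor in the numerator is at least $e^{-C\Lambda_n}n_z!$, also when $n_z=0$. Moreover $(A)_n/n!\le\prod_{i\le n}(1+A/i)\le(en)^A$.

Since $N\Lambda_n\le CT$, the expression (8) is at least
$$e^{-CT}\,\frac{\prod_zn_z!}{n!}\ \ge\ e^{-CT}\,|w|^{-n}\prod_zw_z^{n_z}\ \ge\ e^{-C'T}\prod_iw_{z_i}.$$
The first inequality holds because $n!\prod_z(w_z^{n_z}/n_z!)$ is one term of the multinomial expansion of $|w|^n$. Substituting into (7) and summing gives the claim. ∎

By Lemmas 5 and 6, there is a constant $C_0$ such that eventually
$$\int\prod_{i=1}^n\frac pf(X_i)\,d\Pi\ge e^{-C_0T}.\tag{9}$$
Consequently, for nonrandom sets $\mathcal A_n$,
$$\Pi(\mathcal A_n)\le e^{-(C_0+2)T}\ \text{for large }n\quad\Longrightarrow\quad\Pi_n(\mathcal A_n)\le e^{-T}\ \text{eventually}.\tag{10}$$
Indeed, $\int_{\mathcal A_n}\prod_i(p/f)(X_i)\,d\Pi$ has expectation at most $\Pi(\mathcal A_n)$. It therefore exceeds $e^{-(C_0+1)T}$ with probability at most $e^{-T}$.

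## 4. Proof of Theorem 1

**Truncation.** By [7], $F$ has atoms $y_j$ with weights $\pi_j=V_j\prod_{i<j}(1-V_i)$, where the $V_j$ are independent $\mathrm{Beta}(1,A)$ variables. We regard $\Pi$ as the joint law of these atoms, weights and $\Sigma$.

Put $k=d/(2a)$ and $H=\lceil C_1T/\ell\rceil$, with $C_1\ge1$ to be chosen. Then $n^c\le H\le n$. Define
$$\mathcal F=\Big\{\|\Sigma^{-1}\|\le n^{1/a},\ \ \sum_{j>H}\pi_j\le n^{-k-2}\Big\}.$$
The variable $-\log\sum_{j>H}\pi_j=-\sum_{j\le H}\log(1-V_j)$ has a gamma density, which is bounded by $A^Hx^{H-1}/(H-1)!$. Using this, (G1) and $H!\ge(H/e)^H$,
$$\Pi(\mathcal F^c)\le Ce^{-cn}+\Big(\frac{eA(k+2)\ell}{H}\Big)^H\le Ce^{-cn}+e^{-cC_1T},$$
where $c$ does not depend on $C_1$. Fix $C_1$ large. Then (10) gives $\Pi_n(\mathcal F^c)\le e^{-T}$ eventually.

**Rounding.** On $\mathcal F$ we have $\phi_\Sigma\le n^k$, so the terms of $p=\sum_j\pi_j\phi_\Sigma(\cdot-y_j)$ with $j>H$ add up to at most $n^{-2}$. Each remaining term has the form
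$$\lambda\exp(-|Qx-v|^2/2),\qquad0\le\lambda\le n^k,\quad\|Q\|\le n^k,\quad v\in\mathbb R^d,$$
with $Q=\Sigma^{-1/2}$ and $v=Qy_j$.

If $|v|>n^{k+1}$, the term is at most $n^ke^{-n^2/8}\le n^{-3}$ on $B$, and we replace it by zero. Otherwise we round $\lambda$ and the entries of $Q$ and $v$ to multiples of $n^{-k-4}$. Since $e^{-|y|^2/2}$ is bounded and Lipschitz, this changes the term by at most $CRn^{-4}\le n^{-3}$ on $B$.

There are at most $n^C$ possible rounded terms. Hence every $p$ in $\mathcal F$ is within $2n^{-2}$, uniformly on $B$, of one of at most $n^{CH}\le e^{C_2T}$ functions.

**Union bound.** Let $\mathcal B=\mathcal F\cap\{d_H(p,f)>M\delta\}$. Group its members by their rounded version, and choose one density $p_j$ from each group. Every member of that group is at most $\bar p_j=p_j+4n^{-2}$ on $B$. Also
$$\int_B\sqrt{\bar p_jf}\le\int\sqrt{p_jf}+\frac2n\int_B\sqrt f\le1-\frac{M^2\delta^2}2+\frac{CR^{d/2}}n\le1-\frac{M^2\delta^2}4,$$
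because $T\ge n^c$.

Apply (3) to each function $(\bar p_j/f)^{1/2}$ with $t=-M^2T/8$. The resulting probabilities sum to at most $e^{(C_2-M^2/8)T}$. If $M^2\ge8(C_2+1)$, it follows that eventually
$$\sup_{p\in\mathcal B}\prod_{i=1}^n\frac pf(X_i)\le e^{-M^2T/4}.$$
If also $M^2\ge4(C_0+1)$, then (9) gives $\Pi_n(\mathcal B)\le e^{-T}$ eventually. Adding the bound for $\mathcal F^c$ proves Theorem 1. ∎

## 5. A condition on the base measure is necessary

This section is not used above. It shows that the factor $\Lambda_n$ reflects the actual behaviour of the posterior.

**Proposition 7.** *Let $0<\beta<1$, $0<\tau\le1$ and $\alpha=N(0,I)$. Let $G$ satisfy (G1) and (G2) with $\kappa\le d$. There is a density $f$ satisfying (F1)–(F3) such that, for every $\eta>3\beta/2$,*
$$\Pi_n\{\|p-f\|_1\le\delta_n\ell^{-\eta}\}\to0\quad\text{almost surely}.$$

*Proof.* Here $\Lambda_n\asymp\ell^{2/\tau}$ and $T\asymp\delta^{-d/\beta}\ell^{d/2+(d+2)/\tau}$. Put $\zeta=\delta\ell^{-\eta}=n^{-\beta/(2\beta+d)+o(1)}$. By (10), it suffices to show that $-\log\Pi\{\|p-f\|_1\le\zeta\}\gg T$.

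*The density.* Let $f=c_0\psi V$, where
$$\psi(x)=e^{-(1+|x|^2)^{\tau/2}},\qquad V(x)=c_1+\sum_{i=1}^d\sum_{j\ge1}2^{-j\beta}\cos(2^jx_i).$$
Choose $c_1$ so that $V\ge1$, and $c_0$ so that $\int f=1$. The function $V$ is bounded. It is $\beta$-Hölder because $\sum_j2^{-j\beta}\min(2,2^j|y|)\le C|y|^\beta$. As $\log\psi$ is $1$-Lipschitz, (F1)–(F3) hold with $L=Cf$ and $\tau_0=1$.

Every frequency of $V$ other than $2^je_i$ is at distance at least $2^{j-1}$ from $2^je_i$, and $|\hat\psi(\xi)|\le C/|\xi|$. Hence
$$\hat f(2^je_i)=\tfrac12c_0\hat\psi(0)\,2^{-j\beta}+O(2^{-j}).$$
So there is $\xi=2^j\asymp\zeta^{-1/\beta}$ with $|\hat f(\xi e_i)|\ge2\zeta$ for all $i$.

*A close mixture has a narrow kernel.* Suppose $\|p-f\|_1\le\zeta$. Then
$$\zeta\le|\hat p(\xi e_i)|\le e^{-\xi^2\Sigma_{ii}/2},$$
so $\Sigma_{ii}\le C\zeta^{2/\beta}\ell$ for all $i$. Put $r=C'\zeta^{1/\beta}\ell$ with $C'$ large. Then $N(0,\Sigma)$ has mass at most $1/n$ outside $[-r,r]^d$.

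*A close mixture has many remote atoms.* Put $\rho=(c\ell)^{1/\tau}$, with $c$ so small that $f\ge\sqrt\zeta$ on $[\rho,2\rho]^d$. Place $2J$ disjoint cubes of side $3r$ in this set, where $J\asymp(\rho/r)^d$. If $D$ is one of them and $D'$ is the concentric cube of side $r$, then
$$\int_{D'}p\le F(D)+\frac1n,\qquad\int_{D'}f\ge r^d\sqrt\zeta\ge\frac4n.$$
Thus each cube with $F(D)<1/n$ contributes at least $r^d\sqrt\zeta/2$ to $\|p-f\|_1$. There are at most $2\sqrt\zeta\,r^{-d}\le J$ such cubes, so at least $J$ cubes have $F(D)\ge1/n$.

*This is unlikely under the prior.* Each cube has $\alpha(D)\le e^{-\rho^2/2}$. For any $J$ distinct cubes, the Dirichlet moment formula gives $\mathbb E\prod F(D)=\prod\alpha(D)/J!\le e^{-J\rho^2/2}$. By Markov's inequality and a union bound,
$$\Pi\{\|p-f\|_1\le\zeta\}\le\binom{2J}{J}n^Je^{-J\rho^2/2}\le e^{-cJ\rho^2},$$
since $\rho^2\gg\ell$. Finally, $J\rho^2/T\asymp\ell^{\,\eta d/\beta-3d/2}\to\infty$. ∎

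**A counterexample to the printed statement.** Take $d=2$, $\beta=1/2$, $\tau=1/6$, $\alpha=N(0,I)$ and an inverse-Wishart $G$. This prior is the leading example of [1], and it satisfies all the conditions there with $\kappa=2$. We have $t_0=19/6$, whereas $\delta_n\asymp n^{-1/6}\ell^{25/6}$. Proposition 7 with $\eta=4/5$ shows that, for $t=20/6>t_0$ and every $M$, the posterior probability in (1) tends to one rather than zero.

**Scope.** For a Gaussian base measure, Theorem 1 gives the rate $n^{-\beta/(2\beta+d^*)}$ up to a power of $\log n$, for all $\beta,\tau>0$. Corollary 2 gives the printed power when $\kappa>d$ or $2/\tau\le1+d/2+d/\beta$. Proposition 7 refutes the printed power when $\kappa\le d$, $\beta<1$ and $2/\tau>1+2d+d/\beta+3\beta$. I do not determine the exact power in general. The finite-mixture and anisotropic variants in [1] are not treated here.
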